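\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem,cite}
\usepackage[hidelinks]{hyperref}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt,topsep=4pt}

\newcommand{\N}{\mathbb N_0}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathsf V}
\newcommand{\X}{\mathcal X}
\newcommand{\Tvar}{\mathcal T}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Mat}{\mathbf M}
\newcommand{\UT}{\mathbf{UT}}

\begin{document}
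\title[Tropical matrix semirings and monoids]
{The finite basis problem and local finiteness for tropical matrix semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16Y60, 08B05, 20M07, 15A80}
\keywords{semiring, tropical matrix, variety, identity, finite basis problem,
locally finite variety, Zimin word, plactic monoid}

\begin{abstract}
Let $\T=(\R\cup\{-\infty\},\max,+)$ be the tropical semiring. We prove
that, for every $n$, each subvariety of the variety generated by the matrix
semiring $\Mat_n(\T)$ is locally finite or has infinite axiomatic rank.
In particular, $\Mat_n(D)$ is nonfinitely based for every subsemiring $D$
of $\T$ that contains a nonzero real number. Jiao and Yue proved this for
finite nonnegative coefficients and left open the case in which negative
coefficients or $-\infty$ are allowed.

One step of the proof concerns multiplication alone. It shows that the
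monoids of all $n\times n$ tropical matrices and of all upper triangular
$n\times n$ tropical matrices, as well as the plactic monoid of rank $n$,
have infinite axiomatic rank for every $n\geq2$.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

An \emph{additively idempotent semiring}, or \emph{ai-semiring}, is an
algebra $(S,\oplus,\cdot)$ in which $\oplus$ is a semilattice operation and
$\cdot$ is an associative operation that distributes over $\oplus$ from both
sides. The signature has no constants. We write $a\leq b$ for $a\oplus b=b$.
Every term expands into a finite sum of nonempty words, so every identity is
equivalent to finitely many \emph{inequalities}
\begin{equation}\label{eq:ineq}
 u\leq v_1\oplus\cdots\oplus v_s
\end{equation}
in the same variables, where $u,v_1,\ldots,v_s$ are words.

We write $\V(S)$ for the variety generated by $S$, and $\Id_r(\X)$ for the
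set of identities of a variety $\X$ that involve at most $r$ variables; see
\cite{BS} for background. A variety $\X$ of ai-semirings has \emph{infinite
axiomatic rank} if there is no $r$ for which $\Id_r(\X)$ and the ai-semiring
axioms define $\X$. Such a variety is nonfinitely based. The definition for
semigroup varieties is analogous, and an algebra has these properties when
its variety does. A variety is \emph{locally finite} if its finitely
generated members are finite, and \emph{periodic} if it satisfies
$x^N\approx x^{2N}$ for some $N\geq1$. Locally finite varieties are periodic.

This paper is about matrices over the tropical semiring
\[
 \T=(\R\cup\{-\infty\},\max,+).
\]
For a subsemiring $D$ of $\T$, let $\Mat_n(D)$ be the ai-semiring of all
$n\times n$ matrices over $D$. If $-\infty\in D$, let $\UT_n(D)$ be its
subsemiring of upper triangular matrices. Put
\[
 \Tvar_n=\V(\Mat_n(\T)).
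\]

Aceto, \'Esik and Ing\'olfsd\'ottir \cite{AEI,AEI2} showed that the max-plus
algebra $S=(\N,\max,+)$ and several other scalar tropical semirings are
nonfinitely based. Shao and Yue \cite{SY} proved that the proper subvarieties
of $\V(S)$ are locally finite, and Zhou and Gao \cite{ZG} did the same for
the min-plus algebra. The closest earlier work is that of Jiao and Yue
\cite{JY}. They proved that the varieties $\V(\Mat_n(S))$ and the varieties
$\V(\UT_n(S\cup\{-\infty\}))$ form two chains with intervals of cardinality
$2^{\aleph_0}$, and that all varieties in these intervals have infinite
axiomatic rank. Their argument for triangular matrices allows arbitrary real
entries. Their identities for full matrices fail when negative entries or
$-\infty$ are admitted, and these cases are left open in
\cite[Section~9]{JY}.

For multiplication alone, less is known. The monoid $\UT_n(\T)$ is
nonfinitely based for $n=2$ by Chen, Hu, Luo and Sapir \cite{CHLS}, and for
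$n=3$ by Han, Zhang and Luo \cite{HZL}. Izhakian and Merlet \cite{IM} proved
that the monoid $\Mat_n(\T)$ satisfies a nontrivial identity. Hu, Luo and
Volkov \cite[Table~1]{HLV} record the finite basis problem as open for the
monoids $\UT_n(\T)$ with $n\geq4$ and $\Mat_n(\T)$ with $n\geq2$.

The \emph{Zimin words} are defined by $Z_{k+1}=Z_kx_{k+1}Z_k$, where $Z_0$ is
empty. A word $w$ is \emph{minimal} for an ai-semiring variety if the variety
satisfies no inequality $w'\leq w$ with a word $w'\neq w$. It is an
\emph{isoterm} for a semigroup variety if that variety satisfies no identity
$w'\approx w$ with $w'\neq w$. Sapir \cite{Sap87} proved that a locally
finite semigroup variety is nonfinitely based if all Zimin words are isoterms
for it. Semiring versions are due to Dolinka \cite{Dol} and to Ren, Yue and
Zhou \cite{RYZ}. These results rely on local finiteness, so they do not apply
to $\Mat_n(\T)$.

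Our main result is the following.

\begin{thm}\label{thm:main}
Let $n\geq1$, and let $\X$ be a subvariety of $\Tvar_n$.
\begin{enumerate}
\item If $\X$ is not periodic, then $\X$ has infinite axiomatic rank.
\item If all Zimin words are minimal for $\X$, then $\X$ has infinite
axiomatic rank.
\item In every other case, $\X$ is locally finite.
\end{enumerate}
Consequently, every subvariety of $\Tvar_n$ that is not locally finite has
infinite axiomatic rank and is nonfinitely based.
\end{thm}

The varieties in the intervals of \cite{JY} are nonperiodic subvarieties of
some $\Tvar_n$. Thus Theorem~\ref{thm:main} contains the assertion on
axiomatic rank in the main theorem of \cite{JY}. It removes both the
restriction on the coefficients and the requirement that the variety contain
$S$. The proof of part (ii) also settles the problems on monoids mentioned
above.

\begin{thm}\label{thm:monoid}
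Let $\mathcal S$ be a subvariety of the semigroup variety generated by the
multiplicative monoid $\Mat_n(\T)$. If all Zimin words are isoterms for
$\mathcal S$, then $\mathcal S$ has infinite axiomatic rank. In particular,
for every $n\geq2$, the semigroup identities of each of $\Mat_n(\T)$,
$\UT_n(\T)$ and the plactic monoid of rank $n$ have no basis in finitely many
variables.
\end{thm}

We use the following terminology for words. The length of $w$ is $|w|$, and
$\overline w$ is the vector that counts the occurrences of each letter in
$w$. Factors are contiguous. Substitutions are nonerasing, and an
\emph{instance} of a word is its image under a substitution. An infinite word
is \emph{uniformly recurrent} if each of its factors occurs in every
sufficiently long factor. We need two classical facts; see \cite{Sap14}.
First, over a fixed finite alphabet, every sufficiently long word has a
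factor that is an instance of a given Zimin word (Zimin's theorem). Second,
every infinite factor-closed set of words over a finite alphabet contains all
factors of some uniformly recurrent word.

Section~\ref{sec:walks} contains two elementary tools.
Section~\ref{sec:nonperiodic} proves Theorem~\ref{thm:main}(i).
Section~\ref{sec:homogeneous} constructs semigroup identities of tropical
matrices, and Section~\ref{sec:codes} uses them to prove part (ii).
Section~\ref{sec:burnside} proves part (iii). Section~\ref{sec:domains}
deals with coefficient domains and completes the proof of
Theorem~\ref{thm:monoid}.

\section{Walks and closed languages}\label{sec:walks}

In this section, we describe how inequalities will be verified in
$\Mat_n(\T)$ and how they will be shown not to follow from identities in few
variables.

Let $X$ assign a matrix in $\Mat_n(\T)$ to each letter of an alphabet, and
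extend $X$ multiplicatively to words. The numbers $1,\ldots,n$ are called
\emph{states}. An \emph{edge} is a triple $(i,a,j)$ for which $X(a)_{ij}$ is
finite. It leads from $i$ to $j$ and has label $a$ and weight $X(a)_{ij}$.
The weight $\wt(\pi)$ of a walk $\pi$ is the sum of the weights of its edges.
Then $X(w)_{ij}$ is the greatest weight of a walk from $i$ to $j$ with label
$w$, or $-\infty$ if there is none. A walk that attains this maximum is
\emph{optimal}. Subwalks of optimal walks are optimal. A \emph{cycle} is a
nonempty closed walk that repeats no state apart from its ends.

\begin{lem}\label{lem:circulation}
Let $\pi$ and $\pi'$ be walks from $i$ to $j$, and suppose that $\pi'$ uses
each edge at most as often as $\pi$ does. Then the remaining edges of $\pi$,
counted with multiplicity, can be partitioned into cycles.
\end{lem}
\begin{proof}
Each state is entered and left by equally many of the remaining edges. Hence,
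as long as edges remain, they contain a cycle, and removing it preserves this
property.
\end{proof}

A language $L\subseteq A^+$ is \emph{closed} under \eqref{eq:ineq} if
\[
 \alpha\phi(v_i)\beta\subseteq L\ \text{ for all } i
 \quad\Longrightarrow\quad \alpha\phi(u)\beta\subseteq L
\]
for all $\alpha,\beta\in A^*$ and all substitutions $\phi$ of nonempty finite
subsets of $A^+$ for the variables. The next lemma uses the syntactic
semiring of $L$, as in \cite[Section~3]{JY}.

\begin{lem}\label{lem:closed}
Let $L\subseteq A^+$ be closed under every inequality of $\X$ in at most $r$
variables. Suppose that $\X$ satisfies $w\leq w_1\oplus\cdots\oplus w_s$,
where $w_1,\ldots,w_s\in L$ and $w\in A^+\setminus L$. Then $\Id_r(\X)$ and
the ai-semiring axioms do not define $\X$.
\end{lem}
\begin{proof}
The nonempty finite subsets of $A^+$ form an ai-semiring under union and
concatenation. Put $P\equiv Q$ if the conditions $\alpha P\beta\subseteq L$
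and $\alpha Q\beta\subseteq L$ are equivalent for all $\alpha,\beta\in A^*$.
This relation clearly respects unions. It respects products because the words
of the other factor can be moved into $\alpha$ or $\beta$ one at a time. In
the quotient, $[P]\leq[Q]$ means that $\alpha Q\beta\subseteq L$ always
implies $\alpha P\beta\subseteq L$. Hence the quotient satisfies exactly the
inequalities under which $L$ is closed. It therefore satisfies $\Id_r(\X)$,
but not $w\leq w_1\oplus\cdots\oplus w_s$.
\end{proof}

\section{The finite basis problem for nonperiodic varieties}
\label{sec:nonperiodic}

We first reduce the problem to three commutative semirings. We then construct
matrix inequalities that do not follow from the $r$-variable identities of
any of the three.

\subsection{Three minimal semirings}
Let $P_{\max}$ and $P_{\min}$ be the positive integers with ordinary addition
as multiplication and with $\max$ and $\min$, respectively, as addition. Let
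$P_\flat$ consist of the positive integers and $\infty$, with ordinary
addition as multiplication, $a\oplus a=a$, and $a\oplus b=\infty$ for
$a\neq b$. The finite basis problem for $P_\flat$ is studied in \cite{GRZ}.

\begin{lem}\label{lem:three}
Every nonperiodic variety of ai-semirings contains $P_{\max}$, $P_{\min}$ or
$P_\flat$.
\end{lem}
\begin{proof}
Suppose that $\X$ contains none of them. Then some inequality \eqref{eq:ineq}
of $\X$ fails in $P_{\max}$ under an assignment $y\mapsto k_y$. Substituting
$x^{k_y}$ for $y$, we see that $\X$ satisfies an inequality
$x^a\leq\bigoplus_ix^{b_i}$ with all $b_i<a$. In the same way, $\X$ satisfies
an inequality $x^{a'}\leq\bigoplus_ix^{b_i'}$ with all $b_i'>a'$.

If \eqref{eq:ineq} fails in $P_\flat$, then all $v_i$ have the same finite
value $l$, and $u$ has a different value. Variables with value $\infty$ occur
in no $v_i$, and we may give them the value $l+1$ instead. Hence $\X$
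satisfies $x^k\leq x^l$ for some $k\neq l$.

Put $y=x^q$, where $q=kl|k-l|$. If $k<l$, then $y\leq y^2\leq y^3\leq\cdots$,
and the first inequality gives $y^a\approx y^{a-1}$. If $k>l$, then
$y\geq y^2\geq y^3\geq\cdots$, and the second gives
$y^{a'}\approx y^{a'+1}$. In both cases $\X$ is periodic.
\end{proof}

\subsection{Rigid sets of vectors}
Let $r\geq1$, and let $R\subseteq\N^N$ consist of vectors with coordinate sum
$N$. We call $R$ \emph{$r$-rigid} if every vector of $\N^N$ in the affine
hull of at most $r+1$ members of $R$ is one of those members. Over the
alphabet $\{x_1,\ldots,x_N\}$, put
\[
 \begin{gathered}
 L_\flat=\{w:\overline w\in R\},\\
 L_{\max}=L_\flat\cup\{w:|w|<N\},\qquad
 L_{\min}=L_\flat\cup\{w:|w|>N\}.
 \end{gathered}
\]
The reduction to single words in the following proof is modelled on
\cite[Section~6]{JY}.

\begin{pro}\label{pro:rigidclosed}
Let $R$ be $r$-rigid and let $\bullet\in\{\max,\min,\flat\}$. Then
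$L_\bullet$ is closed under every inequality of $P_\bullet$ in at most $r$
variables.
\end{pro}
\begin{proof}
Let \eqref{eq:ineq} hold in $P_\bullet$ and have its variables among
$y_1,\ldots,y_r$. Put $b=\overline u$ and $a_i=\overline{v_i}$, regarded as
vectors in $\Z^r$. Suppose that
$\alpha\phi(v_i)\beta\subseteq L_\bullet$ for all $i$, and let
$w\in\alpha\phi(u)\beta$.

\smallskip\noindent\textit{Case 1.} Each $\phi(y_j)$ is a single word $p_j$.
Put $w_i=\alpha\phi(v_i)\beta$, and evaluate \eqref{eq:ineq} in $P_\bullet$ at
$\ell=(|p_1|,\ldots,|p_r|)$. We obtain $|w|\leq\max_i|w_i|\leq N$, or
$|w|\geq\min_i|w_i|\geq N$, or $|w|=|w_i|=N$ for all $i$, according to the
value of $\bullet$. We may therefore assume that $|w|=N$, and then the set
$I=\{i:|w_i|=N\}$ is nonempty.

We claim that $b$ lies in the affine hull of $\{a_i:i\in I\}$. If not, there
is $\theta\in\Z^r$ such that $\theta\cdot(a_i-b)$ is the same nonzero number
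for all $i\in I$. Choose its sign to be negative for $P_{\max}$ and positive
otherwise. For a large integer $M$, the assignment $M\ell+\theta$ then
violates \eqref{eq:ineq} in $P_\bullet$. This proves the claim.

Thus $b$ is an affine combination of at most $r+1$ vectors $a_i$ with
$i\in I$. The vector $\overline w$ is the same combination of the vectors
$\overline{w_i}\in R$, so $\overline w\in R$ by rigidity.

\smallskip\noindent\textit{Case 2.} The substitution is arbitrary.
The word $w$ arises by choosing a word from $\phi(y_j)$ at every occurrence
of $y_j$ in $u$. For each variable of $u$, select one of the words chosen for
it and use that word at all its occurrences. Call the resulting members of
$\alpha\phi(u)\beta$ \emph{uniform}. They belong to $L_\bullet$ by Case~1,
and $\overline w$ is a convex combination of their vectors with all
coefficients positive. If some uniform word has length different from $N$,
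then $w\in L_\bullet$ because of its length.

Otherwise the vectors of all uniform words lie in $R$. Suppose that words $p$
and $p'$ with $\overline p\neq\overline{p'}$ were chosen for the same
variable $y_j$. Then $b_j\geq2$, and $R$ contains two vectors of the form
$\nu$ and $\nu+b_j(\overline{p'}-\overline p)$. The integer vector
$\nu+\overline{p'}-\overline p$ lies strictly between them, contrary to
rigidity. Hence all uniform words have the same vector, and
$\overline w\in R$.
\end{proof}

\subsection{The separating inequalities}

\begin{pro}\label{pro:rigidexists}
For all $n,r\geq1$, there are $N$ and an $r$-rigid set $R\subseteq\N^N$ such
that $(1,\ldots,1)\notin R$ and $\Mat_n(\T)$ satisfies
\begin{equation}\label{eq:separating}
 x_1x_2\cdots x_N\leq\bigoplus_{\overline v\in R}v.
\end{equation}
\end{pro}
\begin{proof}
Write $[k]=\{1,\ldots,k\}$, and put
\[
 \begin{gathered}
 g=n\cdot n!,\qquad h=(n+1)g,\qquad c=h+n+1,\\
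 s=2c+5,\qquad t=rs+(r+1)(h+n)+1.
 \end{gathered}
\]
Let $m$ be large, put $N=mg$, and divide $[N]$ into $m$ consecutive
\emph{segments} of size $g$. A \emph{type} is a triple $\delta=(B,C,\tau)$,
where $B,C\subseteq[N]$, $|B|\leq h$, $1\leq|C|\leq n$ and
$\varnothing\neq\tau\subseteq[g]$. For large $m$ there are at most $m^c$
types.

We first choose a family $\mathcal E_\delta$ of $t$-element subsets of $[m]$
for every type $\delta$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every subset of $[m]$ with at least $m/2^{g+1}$ elements contains a
member of each $\mathcal E_\delta$.
\item If $E\in\mathcal E_\delta$, $E'\in\mathcal E_{\delta'}$ and
$(\delta,E)\neq(\delta',E')$, then $|E\cap E'|<s$.
\end{enumerate}
Let each family consist of $m^2$ independent, uniformly random $t$-element
sets. For large $m$, such a set lies in a given set as in (a) with
probability at least $\eta=2^{-(g+2)t}$. Hence (a) fails with probability at
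most $m^c2^m(1-\eta)^{m^2}$. Two random sets share $s$ or more elements with
probability $O(m^{-s})$, so (b) fails with probability $O(m^{2c+4-s})$. Both
bounds tend to zero, and the families exist for large $m$.

Put $\tau E=\{(i-1)g+j:i\in E,\ j\in\tau\}$. Let $R$ consist of all vectors
with coordinate sum $N$ that have the form
\[
 \mathbf1_B+\mathbf1_{\tau E}+k\mathbf1_C,\qquad
 \delta=(B,C,\tau),\quad E\in\mathcal E_\delta,\quad k\in\N,
\]
where $\mathbf1_Y$ is the indicator vector of $Y$. Their supports have at
most $h+tg+n$ elements, so $(1,\ldots,1)\notin R$ for large $m$.

Take at most $r+1$ distinct members of $R$. They come from distinct pairs
$(\delta,E)$. By (b) and the choice of $t$, each of their sets $E$ contains
the index of a segment that belongs to none of the other sets $E$ and meets
none of their sets $B$ and $C$. Thus each of these vectors has a coordinate
equal to $1$ at which all the others vanish. If an affine combination of them
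lies in $\N^N$, its coefficients are therefore nonnegative integers with sum
$1$. Hence $R$ is $r$-rigid.

It remains to verify \eqref{eq:separating}. Fix an assignment and a walk
$\pi=e_1\cdots e_N$ with label $x_1\cdots x_N$. We must find a walk with the
same ends and at least the same weight whose label has its vector in $R$. The
edges $e_i$ are distinct, and we identify $e_i$ with $i$. Among the cycles
formed by these edges, let $C$ have the greatest mean weight. All words in
\eqref{eq:separating} have length $N$, so we may subtract this mean from all
matrix entries. Then $C$ has weight $0$, and no cycle formed by edges of
$\pi$ has positive weight.

Every walk with $g$ edges has a nonempty closed subwalk of length divisible
by $n!$, because there are only $g$ pairs consisting of a state and a time
modulo $n!$. Mark the two ends of $\pi$ and one visit to each state that it
visits. Between consecutive marks, delete such closed subwalks for as long as
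possible. We obtain a walk with the same ends that visits the same states,
and whose edge set $B$ satisfies $|B|\leq h$ and $|B|\equiv N\pmod{n!}$.

At least $m-h$ segments avoid $B$, and each contains a nonempty closed
subwalk of $\pi$ of length divisible by $n!$. In at least
$(m-h)/2^g\geq m/2^{g+1}$ of them, this subwalk occupies the same set $\tau$
of relative positions. By (a), the indices of these segments include a set
$E\in\mathcal E_{(B,C,\tau)}$. Insert the corresponding $t$ closed subwalks
into the shortened walk at visits to their initial states. The result has
edge set $B\cup\tau E$ and repeats no edge. By Lemma~\ref{lem:circulation},
its weight is at least $\wt(\pi)$. Its length is at most $N$ and is congruent
to $N$ modulo $n!$. Since $|C|$ divides $n!$, we can insert copies of $C$
until the length is $N$. This does not change the weight, and the label of
the final walk has its vector in $R$.
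\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
By Lemma~\ref{lem:three}, $\X$ contains one of the algebras $P_\bullet$.
Given $r$, choose $R$ as in Proposition~\ref{pro:rigidexists}. By
Proposition~\ref{pro:rigidclosed}, $L_\bullet$ is closed under all
inequalities of $\X$ in at most $r$ variables. It contains the words on the
right of \eqref{eq:separating}, but not the word on the left. Since $\X$
satisfies \eqref{eq:separating}, Lemma~\ref{lem:closed} applies.
\end{proof}

\section{Homogeneous sets and semigroup identities}\label{sec:homogeneous}

In this section, we show that boundedly many applications of the pigeonhole
principle produce words that are equal in $\Mat_n(\T)$. The proof
distinguishes between products that behave like triangular matrices and
products that factor through a smaller dimension. This plan comes from Shitov
\cite{Shi} and Izhakian and Merlet \cite{IM}. Their identities contain high
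powers, which we shall have to avoid.

A tropical matrix is \emph{monomial} if it has exactly one finite entry in
each row and each column.

\begin{defn}\label{def:homogeneous}
Let $A$ be a finite alphabet. A set $B\subseteq A^L$ is
\emph{$n$-homogeneous} if the following conditions hold.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item All words of $B$ contain the same letters, and the positions of the
first and last occurrences of each letter are the same in all of them.
\item Every assignment of monomial $n\times n$ matrices to $A$ is constant
on $B$.
\end{enumerate}
An \emph{$n$-chain} is a sequence $A_0,\ldots,A_J$ of nonempty finite
alphabets in which each $A_{j+1}$ is an $n$-homogeneous subset of
$A_j^{L_j}$, where $L_j\geq n^4n!$ and $n!$ divides $L_j$. Elements of $A_j$
are also viewed as words over $A_0$.
\end{defn}

Subsets of $n$-homogeneous sets are $n$-homogeneous. Adjoining a diagonal
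entry to a monomial matrix shows that every $n$-chain is an $(n-1)$-chain.

\begin{lem}\label{lem:count}
For fixed $A$ and $n$, there is a constant $c$ such that $A^L$ is a union of
at most $(L+1)^c$ sets that are $n$-homogeneous, for every $L\geq1$.
\end{lem}
\begin{proof}
For a word of length $L$, record the positions in (H1). In addition, for
every assignment of permutations of the states to $A$ and every initial
state, record the final state and the number of times each letter is read in
each state. These data determine the value of the word under every monomial
assignment. They consist of boundedly many integers between $0$ and
$\max\{n,L\}$.
\end{proof}

Call an assignment $X$ \emph{generic} if all entries are finite and, for each
letter $a$, a unique permutation $\sigma_a$ maximizes
$\sum_iX(a)_{i,\sigma(i)}$. A \emph{strand} is a walk all of whose edges have
the form $(i,a,\sigma_a(i))$. All other edges are \emph{jumps}. A word labels
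$n$ strands, and these occupy different states at each time. The word is
\emph{straight} if all of its strands are optimal. Factors of straight words
are straight.

\begin{lem}\label{lem:rank}
Let $X$ be generic, and let $w$ be a product of at least $n^4n!$ words that
are not straight. Then $X(w)=PQ$ for an $n\times(n-1)$ matrix $P$ and an
$(n-1)\times n$ matrix $Q$.
\end{lem}
\begin{proof}
For each pair of states, choose the optimal walk with label $w$ between them
whose sequence of states is lexicographically least. Its subwalks have the
same property. Hence the times at which two chosen walks occupy the same
state form an interval.

Suppose that, at some time, a state $s$ is occupied by none of the $n^2$
chosen walks. Cut $w=w'w''$ at this time. We may take $P$ to be $X(w')$
without column $s$, and $Q$ to be $X(w'')$ without row $s$.

Suppose instead that every state is occupied at every time. Call a step
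\emph{exceptional} if two chosen walks meet at exactly one of its two ends.
There are at most $2\binom{n^2}2<n^4$ exceptional steps. Hence some $n!$
consecutive factors of the given product contain none. Along these factors,
each step moves the chosen walks according to a permutation of the states, so
they trace $n$ disjoint optimal walks $\pi_1,\ldots,\pi_n$.

None of the $n!$ factors is straight. Thus each contains a step, with letter
$a$ say, whose permutation differs from $\sigma_a$. Select one such step in
each factor. Using $\sigma_a$ at the $k$th selected step leads from $\pi_i$
to $\pi_{\tau_k(i)}$, for some permutation $\tau_k$. Two of the $n!+1$
initial products of the sequence $\tau_1,\ldots,\tau_{n!}$ coincide, so some
nonempty consecutive product is the identity. Use the permutations $\sigma_a$
at the corresponding steps, and the original permutations elsewhere. We
obtain $n$ walks with the same pairs of ends as $\pi_1,\ldots,\pi_n$ and a
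strictly greater total weight. This contradicts optimality.
\end{proof}

\begin{thm}\label{thm:collapse}
Put $J_0=0$ and $J_n=J_{n-1}+n+5$. If $n\geq1$ and $A_0,\ldots,A_{J_n}$ is an
$n$-chain, then $\Mat_n(\T)$ satisfies $w\approx w'$ for all
$w,w'\in A_{J_n}$, viewed as words over $A_0$.
\end{thm}
\begin{proof}
We use induction on $n$. Discarding unused letters from the top down, we may
assume by (H1) that every letter of $A_j$ occurs in every word of $A_{j+1}$.
Generic assignments are dense, and $X(w)$ depends continuously on $X$ in the
order topology of $\T$. It therefore suffices to show that each generic
assignment $X$ on $A_0$ is constant on $A_{J_n}$. Note that an assignment
that is constant on $A_j$ is constant on $A_{j+1}$.

\smallskip\noindent\textit{Case 1.} All words of $A_{n+1}$ are straight.
Let $F_k(w)_{ij}$ be the greatest weight of a walk from $i$ to $j$ with label
$w$ and exactly $k$ jumps, or $-\infty$ if there is none. Then
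\begin{equation}\label{eq:jumps}
 F_k(b_1\cdots b_L)=\bigoplus_{k_1+\cdots+k_L=k}
 F_{k_1}(b_1)\cdots F_{k_L}(b_L)
\end{equation}
for all words $b_1,\ldots,b_L$. The assignment $F_0$ is monomial, so it is
constant on $A_1$ by (H2). Since $n!$ divides $L_1$, its value on each $A_j$
with $j\geq2$ is a constant diagonal matrix.

We claim that $F_0,\ldots,F_k$ are constant on $A_{k+2}$ for
$0\leq k\leq n-1$. Let $k\geq1$, and assume that $F_0,\ldots,F_{k-1}$ are
constant on $A_{k+1}$. By \eqref{eq:jumps}, they are constant on $A_{k+2}$.
Let $d_1,\ldots,d_n$ be the diagonal entries of $F_0$ on $A_{k+1}$, and let
$b_1\cdots b_L\in A_{k+2}$ with all $b_p\in A_{k+1}$. The summands of
\eqref{eq:jumps} in which all $k_p<k$ do not depend on this word. The
$(i,j)$ entry of the sum of the other summands is
\[
 \max_{1\leq p\leq L}\bigl((p-1)d_i+F_k(b_p)_{ij}+(L-p)d_j\bigr).
\]
For a fixed letter $b_p$, this expression is an affine function of $p$ or is
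identically $-\infty$. The maximum is thus determined by the first and last
occurrences of the letters, and (H1) proves the claim.

Let $w$ be straight. If a walk with label $w$ leaves a strand and later
returns to it, we can replace the intervening part by the strand. This
decreases the number of jumps and does not decrease the weight. So between
any two states there is an optimal walk with at most $n-1$ jumps, and
$X(w)=F_0(w)\oplus\cdots\oplus F_{n-1}(w)$. Hence $X$ is constant on
$A_{n+1}$. For $n=1$ all words are straight, which starts the induction.

\smallskip\noindent\textit{Case 2.} Some word of $A_{n+1}$ is not straight.
Then no word of $A_{n+2}$ is straight, and Lemma~\ref{lem:rank} applies to
every word of $A_{n+3}$. By (H1), all words of $A_{n+4}$ begin with the same
letter of $A_{n+3}$. Consequently there is a single $n\times(n-1)$ matrix $P$
such that $X(a)=PQ_a$ for all $a\in A_{n+4}$, with suitable matrices $Q_a$.
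Define an assignment $Y$ on $A_{n+4}$ by $Y(a)=Q_aP\in\Mat_{n-1}(\T)$. Then
$X(w)P=PY(w)$ for all $w\in A_{n+4}^+$.

By induction, $Y$ is constant on $A_j$ for $j=n+4+J_{n-1}=J_n-1$. By (H1),
all words $b_1\cdots b_L\in A_{j+1}$ have the same last letter $b_L\in A_j$,
and $X(b_L)=PQ$ for some matrix $Q$. Therefore
\[
 X(b_1\cdots b_L)=X(b_1\cdots b_{L-1})PQ=PY(b_1)\cdots Y(b_{L-1})Q
\]
is constant on $A_{j+1}$.
\end{proof}

\section{Codes and Zimin words}\label{sec:codes}

We next find identities of the kind given by Theorem~\ref{thm:collapse} to
whose sides no identity in few variables can be applied nontrivially. The
codes below generalize the substitution of Sapir \cite{Sap87,Sap14}, which
was applied to semirings in \cite{RYZ}. Sapir iterates one substitution on a
fixed alphabet. We let the alphabets grow, so that there are enough words for
the pigeonhole principle.

Fix $K\geq2$. A \emph{code} over $A$ is a nonempty set $B\subseteq A^K$ with
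two properties. First, each letter of $A$ occurs in the words of $B$ in at
most one position, called its \emph{column}. Second, distinct words of $B$
have no common factor of length two. A \emph{tower of width $K$} is a
sequence $C_0,\ldots,C_h$ of finite alphabets, each of which after the first
is a code over its predecessor. We treat these alphabets as disjoint. The
\emph{words of the tower} are the elements of $C_h$, written out over $C_0$.

\begin{pro}\label{pro:tower}
For all $n,r\geq1$, there is a tower of width at least $r+4$ with two
distinct words $w,w'$ such that $\Mat_n(\T)$ satisfies $w\approx w'$.
\end{pro}
\begin{proof}
Let $K\geq r+4$ be a multiple of $n^4n!$, and let $A$ have $m\geq16K^4$
letters. Choose distinct letters $a_{i,k}$ for
$1\leq i\leq\lfloor m/K\rfloor$ and $1\leq k\leq K$. The words
\[
 a_{i,1}a_{j,2}a_{i,3}a_{j,4}\cdots\qquad(1\leq i,j\leq\lfloor m/K\rfloor)
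\]
of length $K$ form a code with at least $m^2/(4K^2)\geq m^{3/2}$ elements.
Repeating this step $t$ times gives a tower with at least $m^{(3/2)^t}$
words, each of length $K^t$ over $A$. By Lemma~\ref{lem:count}, they fall
into at most $(K^t+1)^c$ sets that are $n$-homogeneous. For large $t$, one of
these sets has at least $16K^4$ elements.

A nonempty subset of a code is a code. We may therefore take this set as the
top alphabet and repeat the whole procedure over it. After $J_n$ rounds, we
have a tower that contains an $n$-chain running from its bottom alphabet to
its top alphabet, and the latter has more than one element. Apply
Theorem~\ref{thm:collapse}.
\end{proof}

Call a word $w$ \emph{separated} if, for every word $w'\neq w$, there is a
substitution $\psi$ such that $\psi(w)$ is a factor of a Zimin word and
$\psi(w')\neq\psi(w)$. A single letter is separated. Factors of minimal words
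are minimal, since an inequality can be multiplied by words on both sides.
Hence separated words are minimal for every variety for which all Zimin words
are minimal. The same holds for isoterms.

\begin{lem}\label{lem:insert}
Let $w$ be separated, let $E$ be a set of letters occurring in $w$, and let
$a$ be a letter not occurring in $w$. The word $\widehat w$ obtained by
inserting $a$ immediately after every occurrence of a letter from $E$ is
separated. The same holds with ``before'' in place of ``after''.
\end{lem}
\begin{proof}
Zimin words are palindromes, so it suffices to prove the first statement. Let
$w'\neq\widehat w$, and let $w''$ be $w'$ with $a$ deleted. Choose $\psi$
such that $\psi(w)$ is a factor of a Zimin word, and such that
$\psi(w'')\neq\psi(w)$ if $w''\neq w$. Let $x_0$ be a new variable, and put
$\psi'(a)=x_0$. For $b\neq a$, obtain $\psi'(b)$ by inserting $x_0$ after
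every letter of $\psi(b)$, except after the last letter when $b\in E$.

Then $\psi'(\widehat w)$ is $\psi(w)$ with $x_0$ inserted after every letter.
Up to renaming, it is a factor of a Zimin word. If $w''\neq w$, deleting
$x_0$ shows that $\psi'(w')\neq\psi'(\widehat w)$. If $w''=w$, then $w'$ and
$\widehat w$ have different numbers of letters $a$ at some place between,
before or after the letters of $w$. Their images have different numbers of
letters $x_0$ at the corresponding place.
\end{proof}

\begin{pro}\label{pro:towerclosed}
Let $w$ be a word of a tower of width $K\geq r+4$.
\begin{enumerate}
\item If all Zimin words are minimal for an ai-semiring variety $\X$, then
$\{w\}$ is closed under every inequality of $\X$ in at most $r$ variables.
\item Let all Zimin words be isoterms for a semigroup variety $\mathcal S$,
and let $u\approx v_1$ belong to $\Id_r(\mathcal S)$. Then
$\alpha\phi(v_1)\beta=w$ implies $\alpha\phi(u)\beta=w$, for every
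substitution $\phi$ and all possibly empty words $\alpha,\beta$.
\end{enumerate}
\end{pro}
\begin{proof}
We prove (i). Let \eqref{eq:ineq} be such an inequality, and suppose that
$\alpha\phi(v_i)\beta=\{w\}$ for all $i$. If a variable $y$ occurs in some
$v_i$, then $\phi(y)$ is a single word. Call these words and $\alpha,\beta$
the \emph{pieces}. There are at most $r+2$ pieces, and each $v_i$ gives a
factorization of $w$ into pieces.

Let $C_0,\ldots,C_h$ be the tower, and let $w^{(j)}\in C_j^+$ be $w$ written
over $C_j$. For each piece $p$, we define words $p^{(j)}\in C_j^*$ so that
each of the given factorizations becomes a factorization of $w^{(j)}$. Put
$p^{(0)}=p$. Given the words $p^{(j)}$, choose $\rho_j\in\{1,\ldots,K-1\}$
that is not the column of the last letter of any of them. Every letter of
column $\rho_j$ in $p^{(j)}$ is then followed by another letter of $p^{(j)}$,
and these two letters are a factor of exactly one element of $C_{j+1}$. Let
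$p^{(j+1)}$ list these elements in order. Since each element of $C_{j+1}$ has
exactly one letter of column $\rho_j$, the factorizations persist.

Put $\widetilde a=a$ for $a\in C_0$. For $b=b_1\cdots b_K\in C_{j+1}$, define
a word over $C_0\cup\cdots\cup C_{j+1}$ by
\[
 \widetilde b=\widetilde{b_1}\cdots\widetilde{b_{\rho_j}}\;b\;
 \widetilde{b_{\rho_j+1}}\cdots\widetilde{b_K}.
\]
Let $\widetilde w$ be the word associated in this way with the letter
$w^{(h)}$. We can build $\widetilde w$ in two ways.

First, start from the letter $w^{(h)}$, and for $j=h-1,\ldots,0$ surround
every letter $b\in C_{j+1}$ by $b_1,\ldots,b_K$. To do so, insert the letters
of columns $1,\ldots,\rho_j$, in this order, immediately before the letters
$b$ that contain them. Then insert the letters of columns
$K,\ldots,\rho_j+1$, in this order, immediately after them. Each letter has
only one column, so all its occurrences are introduced by a single operation
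as in Lemma~\ref{lem:insert}. Hence $\widetilde w$ is separated.

Second, start from $w$ and insert the letters of $C_1,C_2,\ldots,C_h$ in
turn. A letter $b\in C_{j+1}$ is inserted between $b_{\rho_j}$ and
$b_{\rho_j+1}$, at the place where $\widetilde{b_{\rho_j}}$ ends. These two
letters lie in the same piece, and they determine both $b$ and that place.
Thus all occurrences of a piece $p$ are changed into the same word
$\widetilde p$.

Put $\widetilde\phi(y)=\{\widetilde p\}$ if $y$ occurs in some $v_i$ and
$\phi(y)=\{p\}$. Put $\widetilde\phi(y)=\phi(y)$ for the other variables.
Then $\widetilde\alpha\widetilde\phi(v_i)\widetilde\beta=\{\widetilde w\}$
for all $i$. Hence $\X$ satisfies $z\leq\widetilde w$ for every
$z\in\widetilde\alpha\widetilde\phi(u)\widetilde\beta$. Since $\widetilde w$
is minimal, $z=\widetilde w$. Deleting the letters outside $C_0$ gives
$\alpha\phi(u)\beta=\{w\}$.

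The proof of (ii) is the same, with $z\approx\widetilde w$ in place of
$z\leq\widetilde w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Given $r$, take $w$ and $w'$ from Proposition~\ref{pro:tower}. Then $\X$
satisfies $w'\leq w$. Apply Lemma~\ref{lem:closed} to the language $\{w\}$,
using Proposition~\ref{pro:towerclosed}(i).
\end{proof}

\section{Local finiteness of the remaining varieties}\label{sec:burnside}

Throughout this section, $\X$ is a subvariety of $\Tvar_n$ that satisfies
\[
 x^N\approx x^{2N}\qquad\text{and}\qquad W\leq Z_k,
\]
where $W$ is a word different from $Z_k$. We show that $\X$ is locally
finite. The second law will allow us to insert prescribed factors into a long
word, and the matrix inequalities will then allow us to compare words of very
different lengths.

\subsection{Inserting a prescribed factor}
The first lemma is an ordered version of a step in Sapir's work on
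nil-semigroups; see \cite[Section~3.3]{Sap14}.

\begin{lem}\label{lem:square}
There are $j\geq0$, $h\geq1$ and a word $U$ in $x_1,\ldots,x_h$ with the
factor $x_1^2$ such that $\X$ satisfies
\begin{equation}\label{eq:square}
 U(b_1,\ldots,b_h)f\leq Z_h(b_1,\ldots,b_h)f
\end{equation}
whenever $f$ is an instance of $Z_j$ and a proper prefix of each of the words
$b_1,\ldots,b_h$.
\end{lem}
\begin{proof}
Substituting $x_1^2$ for any other variables, we may assume that $W$ involves
only $x_1,\ldots,x_k$. Put $V=Z_kx_{k+1}Wx_{k+2}Z_{k+1}$. Then
$V\neq Z_{k+2}$, and $\X$ satisfies $V\leq Z_{k+2}$. Let $V_j$ be $V$ with
$x_1,\ldots,x_j$ deleted. For $j<k$, the word $V_j$ begins and ends with
$x_{j+1}$. Say that it \emph{alternates} if exactly one of any two adjacent
letters is $x_{j+1}$. If $V_0,\ldots,V_{j-1}$ alternate and
$V_j=y_1\cdots y_m$, then by induction
\[
 V=Z_jy_1Z_jy_2\cdots Z_jy_mZ_j.
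\]
For $j=k$ this would give $V=Z_{k+2}$. Hence there is a least $j<k$ such that
$V_j$ does not alternate.

Put $h=k+2-j$, and let $U$ be $V_j$ with each $x_{j+i}$ renamed $x_i$. Write
$b_i=fc_i$. In $V\leq Z_{k+2}$, substitute for $x_1,\ldots,x_j$ so that $Z_j$
becomes $f$, and substitute $c_i$ for $x_{j+i}$. This gives
\eqref{eq:square}. If $U$ has the factor $x_1^2$, we are done.

Otherwise $U$ has two adjacent letters different from $x_1$. Substitute $x_2$
for $x_1$ and $x_1x_{i+1}x_1$ for each $x_i$ with $i\geq2$, and multiply by
$x_1$ on both sides. This turns $Z_h$ into $Z_{h+1}$, and $U$ into a word
with the factor $x_1^2$. Inequality \eqref{eq:square} holds for the new pair,
because $f$ is a prefix of $b_1f$.
\end{proof}

From now on we suppose, for a contradiction, that the free algebra $F$ of
$\X$ on some finite set $A$ is infinite. Every element of $F$ is a sum of
words, so words take infinitely many values in $F$. For each such value,
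choose the lexicographically least among the shortest words representing it.
The chosen words form an infinite factor-closed set. Hence there is a
uniformly recurrent word $\mathbf w$ over $A$ whose factors have pairwise
distinct values in $F$.

Let $j$, $h$ and $U$ be as in Lemma~\ref{lem:square}. By Zimin's theorem,
$\mathbf w$ has a factor $f$ that is an instance of $Z_j$. It recurs with
bounded gaps. Thus a suffix of $\mathbf w$ is an infinite product of words
from a finite set $B_0$, each of which has $f$ as a proper prefix. For
$p,q\in B_0^+$, define
\[
 p\preceq q\quad\Longleftrightarrow\quad pf\leq qf\ \text{ in }F.
\]
This quasi-order is compatible with multiplication on both sides, since $f$
is a prefix of $bf$ for all $b\in B_0$. By \eqref{eq:square}, replacing an
instance of $Z_h$ over $B_0$ by the corresponding instance of $U$ moves a
word down in $\preceq$. Put
\[
 d=n^2|B_0|,\qquad T=d+1.
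\]

We use the factorization forest theorem of Simon \cite{Sim}. It states that,
for every homomorphism $\varphi$ from a finitely generated free semigroup to
a finite semigroup, all words have factorization trees of uniformly bounded
height. In such a tree, the root is the given word, the leaves are letters,
every other node is the product of its two or more children, and the children
of a node with more than two children all have the same idempotent image
under $\varphi$.

\begin{lem}\label{lem:levels}
After discarding some letters of $B_0$, there are finite alphabets
$B_t\subseteq B_{t-1}^+$ for $1\leq t\leq T$ and a uniformly recurrent word
$\mathbf v$ over $B_T$ with the following properties.
\begin{enumerate}
\item For every factor $q$ of $\mathbf v$, the word $qf$, written over $A$,
is a factor of $\mathbf w$.
\item Every assignment of Boolean $n\times n$ matrices to $B_{t-1}$ is
constant on $B_t^+$.
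\item Every letter of $B_t$ occurs in $\mathbf v$ when $\mathbf v$ is written
over $B_t$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that we have an infinite word over $B_{t-1}$ whose factors satisfy
(i), as we do for $t=1$. Apply Simon's theorem to its prefixes and to the
product $\varphi$ of all Boolean assignments. Take the least height at which
the nodes of these trees have unbounded length. Their children have bounded
length, so the number of children is unbounded. Hence there are an idempotent
$e$ and a finite set $B_t\subseteq\varphi^{-1}(e)$ such that arbitrarily long
words over $B_t$ are factors of the given infinite word. These words form a
factor-closed set, so they include all factors of a uniformly recurrent word
over $B_t$. This gives (i) and (ii). After $T$ steps, discard the unused
letters of each alphabet to obtain (iii).
\end{proof}

A word over $B_T$ will be viewed as a word over each $B_t$. In the rest of
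this section, $|q|$ is its length over $B_T$, and $\|q\|$ denotes length over
$B_0$.

\begin{lem}\label{lem:anyfactor}
Let $y\in B_t^*$. For every sufficiently long factor $q$ of $\mathbf v$,
there are $\gamma,\delta\in B_t^*$ such that $\gamma y\delta\preceq q$.
\end{lem}
\begin{proof}
If $y$ has at most one letter, this follows from uniform recurrence and
Lemma~\ref{lem:levels}(iii). Suppose that length $\ell$ suffices for a
nonempty word $y$ and for a letter $b\in B_t$. We prove the assertion for
$yb$.

Each factor of $\mathbf v$ of length $2\ell$ lies above a word over $B_t$
that has a factor beginning with $b$ and ending with $y$. Fix one such word
for each of these factors, and let $P$ be the resulting finite set. A long
factor $q$ of $\mathbf v$ lies above a word that contains a long product of
members of $P$. By Zimin's theorem over the alphabet $P$, this product
contains an instance of $Z_h$ in which the value of $x_1$ is $gzg'$, where
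$g,g'\in B_t^*$ and $z\in B_t^+$ begins with $b$ and ends with $y$.

Replace the value of $x_1$ by $z$, and the value $c$ of each other variable
by $g'cg$. This gives an instance of $Z_h$ that is a factor of the previous
one. Replacing it by the corresponding instance of $U$, we obtain a word over
$B_t$ that lies below $q$ and contains $zz$, and hence $yb$.
\end{proof}

\subsection{Comparison of long and short words}

\begin{lem}\label{lem:compare}
There is an integer $\ell$ with the following property. Let $\alpha$ and
$\beta$ be factors of $\mathbf v$ of length $\ell$, and let $u_0\in B_T^+$.
Then $\alpha v_0\beta\preceq\alpha u_0\beta$ for all sufficiently long words
$v_0\in B_T^+$.
\end{lem}
\begin{proof}
Choose $\ell_0$ so that Lemma~\ref{lem:anyfactor} applies to all factors $q$
of length $\ell_0$, all $t\leq T$, and all words $y$ with at most $n(N+3)$
letters of $B_t$. Fix $\gamma$ and $\delta$ in each of these finitely many
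cases, and let $\Lambda\geq\ell_0$ bound all $\|\gamma\|$ and $\|\delta\|$.

For an assignment $X\colon B_0\to\Mat_n(\T)$, an edge of \emph{level $t$} is
a triple $(i,b,j)$ with $b\in B_t$ and finite weight $X(b)_{ij}$. For each
edge of level $t\geq1$, fix a walk of level $t-1$ with the same ends, label
and weight. Thus every walk can be read at all lower levels.

Any $n$ consecutive edges contain a nonempty closed subwalk, and the number
of walks of level $T$ with at most $n$ edges is bounded independently of $X$.
We can therefore choose $\ell$ so that every walk of level $T$ and length
$\ell$ contains $\Lambda+1$ disjoint copies of one nonempty closed walk. Put
$u=\alpha u_0\beta$ and $v=\alpha v_0\beta$, where $v_0$ is so long that
every walk of level $T$ and length $|v_0|$ contains $\|u\|+2\Lambda+1$
disjoint copies of one nonempty closed walk.

We shall prove the following claim: for every $X$ and every finite entry
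$X(v)_{ij}$, there is a word $w\preceq u$ with $X(w)_{ij}\geq X(v)_{ij}$ and
with $\|w\|$ bounded independently of $X$. The claim shows that $\Mat_n(\T)$
satisfies an inequality $v\leq w_1\oplus\cdots\oplus w_s$ in the variables
$B_0$, with all $w_i\preceq u$. Since $F\in\Tvar_n$, it follows that
$v\preceq u$.

\smallskip\noindent\textit{Step 1. Three repeated closed walks.}
Let $\pi$ be an optimal walk of level $T$ from $i$ to $j$ with label $v$. In
its parts labelled $\alpha$, $v_0$ and $\beta$, select the stated numbers of
copies of closed walks $\lambda_1$, $\lambda_2$ and $\lambda_3$, based at
states $s_1$, $s_2$ and $s_3$. Write $\pi=\pi_0\pi^*\pi_1$, where $\pi^*$
begins with the first selected copy of $\lambda_1$ and ends with the last
selected copy of $\lambda_3$. Let $\alpha_0$ and $\beta_0$ be the labels of
$\pi_0$ and $\pi_1$. Since $\Lambda\geq\ell_0$, we have
\[
 u=\alpha_0\,q_1\,m\,q_2\,\beta_0,
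\]
where $q_1$ and $q_2$ are factors of $\mathbf v$ of length $\ell_0$ and
$m\in B_T^+$.

\smallskip\noindent\textit{Step 2. The choice of a level.}
Let $\mu_t$ be the maximum of $0$ and the weights of the cycles formed by the
level $t$ edges of $\pi^*$. The weight of any such cycle is an integer linear
form in the at most $d$ entries of the matrices $X(b)$, $b\in B_0$. These
forms belong to a finite set that does not depend on $X$. Any $d+1$ of them
satisfy a nontrivial linear relation with integer coefficients. Choose one
for each $(d+1)$-tuple, and let the positive integer $C$ bound the sum of the
absolute values of the coefficients in every chosen relation.

There is $t\in\{1,\ldots,T\}$ such that
\begin{equation}\label{eq:level}
 \mu_{t-1}\leq C\mu_t.
\end{equation}
Indeed, otherwise $\mu_0>\cdots>\mu_d>0$ are weights of cycles, and they
satisfy one of the chosen relations. If its first nonzero coefficient is that
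of $\mu_p$, then $\mu_p\leq C\mu_{p+1}$, a contradiction. Fix $t$ as in
\eqref{eq:level}. If $\mu_t>0$, let $c$ be a cycle of level $t$ that attains
$\mu_t$. If $\mu_t=0$, let $c$ be the empty walk at $s_1$.

\smallskip\noindent\textit{Step 3. Two short connecting walks.}
Delete from $\pi^*$ all but one of the selected copies of each of
$\lambda_1,\lambda_2,\lambda_3$, and read the result at level $t$. It still
uses every edge of $\pi^*$. Mark its ends, a visit to $s_2$, and a visit to a
state of $c$. Delete closed subwalks between consecutive marks until at most
$3n$ edges remain. Insert $c^N$ at the mark for $c$, and cut at the mark for
$s_2$, leaving $c^N$ in one part. We obtain walks $\eta_1$ from $s_1$ to
$s_2$ and $\eta_2$ from $s_2$ to $s_3$. Their labels $y_1$ and $y_2$ have at
most $n(N+3)$ letters of $B_t$. With the words
$\gamma_iy_i\delta_i\preceq q_i$ fixed at the beginning of the proof, we get
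\begin{equation}\label{eq:newword}
 \alpha_0\,\gamma_1\,y_1\,(\delta_1m\gamma_2)\,y_2\,\delta_2\,\beta_0
 \preceq u.
\end{equation}

\smallskip\noindent\textit{Step 4. A walk for the new word.}
For $p=1,2,3$, the level $t-1$ edges of $\lambda_p$ define a Boolean
assignment on $B_{t-1}$. Under it, the label of $\lambda_p$ has a nonzero
$(s_p,s_p)$ entry. By Lemma~\ref{lem:levels}(ii), every word over $B_t$
therefore labels a closed walk at $s_p$ that uses only level $t-1$ edges of
$\lambda_p$. Choose such walks $\kappa_1,\kappa_2,\kappa_3$ with labels
$\gamma_1$, $\delta_1m\gamma_2$ and $\delta_2$. They have at most $\Lambda$,
$\|u\|+2\Lambda$ and $\Lambda$ edges, and these are the numbers of deleted
copies of $\lambda_1$, $\lambda_2$ and $\lambda_3$.

Let $\pi'$ be the walk $\kappa_1\eta_1\kappa_2\eta_2\kappa_3$ with the
inserted walk $c^N$ omitted. Then $\pi'$ uses each edge of level $t-1$ at
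most as often as $\pi^*$ does. By Lemma~\ref{lem:circulation}, the remaining
edges form at most $\|v\|$ cycles. Hence \eqref{eq:level} gives
\[
 \wt(\pi')\geq\wt(\pi^*)-\|v\|\mu_{t-1}\geq\wt(\pi^*)-C\|v\|\wt(c).
\]
The walk $\pi_0\kappa_1\eta_1\kappa_2\eta_2\kappa_3\pi_1$ has the left side
of \eqref{eq:newword} as its label. Replace $c^N$ in it by $c^{NC\|v\|}$, and
let $w$ be the new label. The new walk has weight at least $\wt(\pi)$. We
have $w\preceq u$ because $\X$ satisfies $x^N\approx x^{2N}$, and $\|w\|$ is
bounded independently of $X$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Keep the assumption that $F$ is infinite, and take $\ell$ from
Lemma~\ref{lem:compare}. There are words $\alpha,\beta$ of length $\ell$ such
that $\mathbf v$ has factors $\alpha q\beta$ with $q$ arbitrarily long. Fix
$z\in B_T$. For every sufficiently long such $q$, and then for a sufficiently
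large integer $M$, Lemma~\ref{lem:compare} and periodicity give
\[
 \alpha q\beta\preceq\alpha z^N\beta\preceq\alpha z^{MN}\beta
 \preceq\alpha q\beta.
\]
Thus infinitely many words $\alpha q\beta f$ have the value
$\alpha z^N\beta f$ in $F$. They are factors of $\mathbf w$ by
Lemma~\ref{lem:levels}(i), and their lengths are unbounded. This contradicts
the choice of $\mathbf w$. Hence all finitely generated free algebras of $\X$
are finite, and $\X$ is locally finite.
\end{proof}

\section{Coefficient domains and tropical matrix monoids}\label{sec:domains}

We finish with the consequences for concrete semirings and monoids.

\subsection{Semirings of tropical matrices}
The first corollary is immediate from Theorem~\ref{thm:main}.

\begin{cor}\label{cor:subsemiring}
Every finitely based subsemiring of $\Mat_n(\T)$ is locally finite. In
particular, every infinite finitely generated semiring of tropical matrices
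is nonfinitely based.
\end{cor}

\begin{cor}\label{cor:domains}
Let $D$ be a subsemiring of $\T$ that contains a nonzero real number. Put
$S_n=\Mat_n(D)$ for all $n$, or $S_n=\UT_n(D\cup\{-\infty\})$ for all $n$.
\begin{enumerate}
\item Every variety between $\V(D)$ and $\Tvar_n$ has infinite axiomatic
rank. In particular, so does $\V(S_n)$.
\item If $\N\subseteq D$ and $n<m$, the interval $[\V(S_n),\V(S_m)]$ contains
an order-embedded copy of the power set of a countably infinite set, and all
its members have infinite axiomatic rank.
\end{enumerate}
\end{cor}
\begin{proof}
The algebra $D$ is not periodic. It embeds in $S_n$ by constant matrices in
the first case and by scalar diagonal matrices in the second. So (i) follows
from Theorem~\ref{thm:main}(i).

The order embedding in (ii) is that of Jiao and Yue
\cite[Sections~2--5]{JY}. They show that $\V(S_n)\subseteq\V(S_{n+1})$ by
embeddings that are valid for every $D$. For odd primes $p$, they construct
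finite algebras $\mathfrak A_{n,p}$, which lie in both
$\V(\Mat_{n+1}(\N))$ and $\V(\UT_{n+1}(\N\cup\{-\infty\}))$, and identities
$\sigma_{n,p}$, which hold for $n\times n$ matrices over every commutative
ai-semiring. Moreover, $\mathfrak A_{n,q}$ satisfies $\sigma_{n,p}$ exactly
when $p\neq q$. Hence
$J\mapsto\V(S_n)\vee\bigvee_{p\in J}\V(\mathfrak A_{n,p})$ embeds the power
set of the odd primes in the interval. The assertion on rank follows from (i).
\end{proof}

\begin{remark}\label{rem:scope}
Every finite ai-semiring $S$ lies in some $\Tvar_n$. Indeed, $S$ is a
homomorphic image of the semiring of its nonempty subsets. That semiring
embeds in a semiring of Boolean matrices through right multiplication on $S$
with an identity adjoined, and Boolean matrices are tropical matrices with
entries $0$ and $-\infty$. Thus both finitely and nonfinitely based varieties
occur among the locally finite subvarieties of the $\Tvar_n$. Classifying
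these subvarieties would include the finite basis problem for all finite
ai-semirings, and we do not attempt it.

The bound on the dimension in Theorem~\ref{thm:main} cannot be dropped. Any
inequality \eqref{eq:ineq} in which $u$ is not one of the $v_i$ fails in a
finite ai-semiring, namely in the quotient of Lemma~\ref{lem:closed} for
$L=\{v_1,\ldots,v_s\}$. Hence the join of all $\Tvar_n$ is the variety of all
ai-semirings, which is finitely based and not locally finite.
\end{remark}

\subsection{Matrix monoids and plactic monoids}

\begin{lem}\label{lem:isoterm}
All Zimin words are isoterms for the multiplicative monoid $\UT_2(\T)$.
\end{lem}
\begin{proof}
Suppose that $\UT_2(\T)$ satisfies $W\approx Z_k$. Scalar matrices show that
$\overline W=\overline{Z_k}$. Let $\chi$ be a real function on the variables,
extended additively to words, and assign
\[
 x\longmapsto\begin{pmatrix}\chi(x)&0\\-\infty&0\end{pmatrix}.
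\]
The $(1,2)$ entry of a word is then the maximum of $\chi$ over its proper
prefixes, including the empty one.

Fix $i<k$, and let $\chi(x_j)$ be $0$, $1$ or $-1$ according as $j<i$, $j=i$
or $j>i$. On the prefixes of $Z_k$, the function $\chi$ takes only the values
$0$ and $1$, and $\chi(W)=\chi(Z_k)=1$. Using both $\chi$ and $-\chi$, we see
that the prefixes of $W$ also take only these values. Hence, after
$x_1,\ldots,x_{i-1}$ are deleted from $W$, the letter $x_i$ alternates with
the remaining letters and stands at both ends. Downward induction on $i$
gives $W=Z_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monoid}]
Given $r$, take $w$ and $w'$ from Proposition~\ref{pro:tower}. Then
$\mathcal S$ satisfies $w\approx w'$. A derivation of this identity from
$\Id_r(\mathcal S)$ would be a sequence of replacements, each changing a
factor $\phi(v)$ into $\phi(u)$ for an identity $u\approx v$ in
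$\Id_r(\mathcal S)$. By Proposition~\ref{pro:towerclosed}(ii), no such
replacement changes $w$. Hence $\mathcal S$ has infinite axiomatic rank.

For $n\geq2$, the monoids $\UT_n(\T)$ and $\Mat_n(\T)$ contain a copy of
$\UT_2(\T)$, so Lemma~\ref{lem:isoterm} applies to them. Johnson and Kambites
\cite{JK} proved that the plactic monoid of rank $n$ embeds in $\UT_m(\T)$
for some $m$, and that each of its identities holds in $\UT_n(\T)$. Its
variety therefore satisfies the hypotheses of the first assertion as well.
\end{proof}

\end{document}
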